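\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, ytableau}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{Nonreal zeros for stretched skew Schur polynomials, via increasing tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture, recorded in [Alexandersson '26], that the
$h^*$-polynomial of a \emph{stretched skew Schur polynomial}
$k\mapsto s_{k\lambda/k\mu}(1^n)$ has only real zeros. Counterexamples with
five columns exist for every sufficiently large $n$, and the number of nonreal
zeros is unbounded. Equivalently, skew Gelfand--Tsetlin polytopes need not be
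$h^*$-real-rooted. The proof counts \emph{increasing tableaux} to identify a
scaling limit of the $h^*$-polynomials with a difference of two Bessel
functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper settles, in the negative, a real-rootedness conjecture about
semistandard Young tableaux of skew shape.

Let $\mu\subseteq\lambda$ be partitions, and suppose no column of
$\lambda/\mu$ has more than $n$ boxes. For an integer $k\geq 0$, write
$k\lambda=(k\lambda_1,k\lambda_2,\ldots)$. The {\bf stretched skew Schur
polynomial}, evaluated at $n$ ones, is
\[E(k)=s_{k\lambda/k\mu}(1^n).\]
It counts semistandard tableaux of shape $k\lambda/k\mu$ with entries in
$[n]=\{1,\ldots,n\}$. It is a polynomial in $k$, namely the Ehrhart polynomial
of a {\bf skew Gelfand--Tsetlin polytope}; see, e.g., \cite{AA, JM}. If
$N=\deg E$, then the {\bf $h^*$-polynomial} $h(t)$ is defined by
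\begin{equation}
\label{eqn:hstar}
\sum_{k\geq 0}E(k)\,t^k=\frac{h(t)}{(1-t)^{N+1}}.
\end{equation}

The coefficients of $E$ are nonnegative. This was conjectured by Alexandersson
and Alhajjar \cite{AA} and proved by Jochemko and Menon \cite{JM}. For $h$,
the following was proposed in \cite{Alex:catalog}, and is listed as open in
the recent paper \cite{Alex:tworow}.

\begin{Conjecture}
\label{conj:main}
For all $\lambda/\mu$ and $n$, every zero of $h(t)$ is real.
\end{Conjecture}

Real-rootedness is known to fail for certain \emph{flagged} tableaux, in which
different rows use different alphabets \cite{Alex:tworow}. In
Conjecture~\ref{conj:main} all rows use the same alphabet, so those examples
do not apply. Our approach is to attach two tall rectangles to a two-row
block. We show that in the top coefficients of $h$, the rectangles
asymptotically have the same effect as flags.

\subsection{Main definitions and results}
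Fix integers $d\geq 1$ and $c\geq 2d+1$, and set
\begin{equation}
\label{eqn:shape}
\lambda=(5^c,\,3,\,2^{c-1}),\qquad \mu=(3^{c-1},\,2),\qquad n=c+d+1,
\end{equation}
where exponents denote repeated parts. The five columns of $\lambda/\mu$ have
heights $c,c,2,c,c$. Let $E_{c,d}$ and $h_{c,d}$ be the polynomials $E$ and
$h$ for this choice.

\begin{Example}
\label{exa:tableau}
For $c=3$ and $d=1$ we have $\lambda/\mu=(5,5,5,3,2,2)/(3,3,2)$ and $n=5$. One
of the tableaux counted by $E_{3,1}(1)$ is
\[
\ytableausetup{boxsize=1.3em}
\begin{ytableau}
\none & \none & \none & 1 & 2\\
\none & \none & \none & 2 & 3\\
\none & \none & \mathbf{3} & 4 & 5\\
1 & 2 & \mathbf{4}\\
2 & 4\\
4 & 5
\end{ytableau}
\]
\end{Example}

\begin{Theorem}
\label{thm:counter}
For all sufficiently large $c$, the polynomial $h_{c,7}$ has a nonreal zero.
Hence Conjecture~\ref{conj:main} is false for every sufficiently large $n$,
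even for shapes with five columns.
\end{Theorem}

The failure is not limited to one pair of zeros. Throughout, zeros are counted
with multiplicity.

\begin{Theorem}
\label{thm:many}
For every $r$ there is a $d_0$ with the following property. If $d\geq d_0$,
then $h_{c,d}$ has at least $r$ nonreal zeros for all $c$ that are
sufficiently large in terms of $d$.
\end{Theorem}

Both results come from one limit theorem. Let $\kappa=16^{d+1}$, and define
the {\bf rescaled reversal} of $h_{c,d}$ to be the real polynomial
\[p_{c,d}(z)=\prod_{\tau}\left(1+\frac{\tau z}{\kappa c^2}\right),\]
where $\tau$ runs over the zeros of $h_{c,d}$. Since $h_{c,d}(0)=1$, the
polynomials $p_{c,d}$ and $h_{c,d}$ have equally many nonreal zeros. Define
the entire function
\begin{equation}
\label{eqn:f}
f_d(z)=\sum_{j\geq 0}\left(\frac{1}{j!\,j!}-\frac{1}{(j+d)!\,(j-d)!}\right)(-z)^j,
\end{equation}
with the convention that $1/m!=0$ for $m<0$. In terms of Bessel functions (see
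the Appendix),
\begin{equation}
\label{eqn:g}
g_d(x):=f_d(x^2/4)=J_0(x)-(-1)^dJ_{2d}(x).
\end{equation}

\begin{Theorem}
\label{thm:limit}
Fix $d\geq 1$. As $c\to\infty$, we have $p_{c,d}\to f_d$ uniformly on compact
subsets of ${\mathbb C}$.
\end{Theorem}

We now describe the closest earlier work. The Neggers--Stanley conjecture
asserted real-rootedness for descent polynomials of labeled posets; see
\cite{Brenti}. Br\"and\'en \cite{Branden} disproved it by rescaling a family
of such polynomials so that a Bessel function appears in the limit. Stembridge
\cite{Stembridge} then found naturally labeled counterexamples, which are
$h^*$-polynomials of order polytopes. Answering a question of Ferroni, Morales
and Panova \cite{FMP}, Alexandersson \cite{Alex:tworow} showed by computation
that the order polytope of the two-row skew shape $(51,44)/(6)$ is also a
counterexample. He realized it by flagged tableaux, and as a face of a
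Gelfand--Tsetlin polytope. The two-row shapes in our argument are of the same
kind as his. Fu \cite{Fu} obtained nonreal zeros for matroid polytopes of rank
two by rescaling the top coefficients of the $h^*$-polynomial and testing
Laguerre's inequality; we use this device as well. What is new here is the
passage from flagged tableaux to a single alphabet (Sections~\ref{sec:blocks}
and~\ref{sec:increasing}), and the resulting Theorem~\ref{thm:limit}.

\subsection{Organization of this paper}
Section~\ref{sec:blocks} expresses $E_{c,d}$ in terms of order polynomials.
Section~\ref{sec:increasing} estimates these at negative integers, where they
count increasing tableaux. Theorem~\ref{thm:limit} is proved in
Section~\ref{sec:limit}, and Theorems~\ref{thm:counter} and~\ref{thm:many} are
deduced from it in Section~\ref{sec:zeros}. Section~\ref{sec:remarks} lists
some questions that remain. The classical facts about Bessel functions that we
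use are collected in the Appendix.

\section{The three-block decomposition}
\label{sec:blocks}

For a nonempty skew shape $\theta=\beta/\alpha$, the {\bf order polynomial}
$\Omega_\theta(q)$ counts fillings of $\theta$ from $[q]$ that weakly increase
along rows and columns. It is a polynomial in $q$ of degree $|\theta|$.
Recording, for each $i$, which boxes have entry at most $i$, we obtain
\begin{equation}
\label{eqn:chains}
\Omega_{\theta}(w+1)=\#\{\text{chains of partitions }
\alpha\subseteq\nu^{1}\subseteq\cdots\subseteq\nu^{w}\subseteq\beta\}
\qquad (w\geq 0).
\end{equation}
Encode a column $x_1<\cdots<x_m$ with entries in $[n]$ by the partition
$(x_m-m,\ldots,x_1-1)$. This partition has at most $m$ parts, each at most
$n-m$. Columns placed side by side form a semistandard tableau exactly when
their partitions weakly increase under containment.

The shape $k\lambda/k\mu$ consists of three rectangles: a {\bf left block} of
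size $c\times 2k$, a {\bf middle block} of size $2\times k$, and a {\bf right
block} of size $c\times 2k$. For $0\leq e,e'\leq d$, define the shapes
\[\rho_e=((d+1)^{c-1},\,d+1-e),\qquad
\theta_{e,e'}=(c+d-1,\;c-1+e')/(d-e),\]
and the polynomials
\[a_e(w)=\Omega_{\rho_e}(w+1),\qquad M_{e,e'}(k)=\Omega_{\theta_{e,e'}}(k+1).\]
The two rows of $\theta_{e,e'}$ have lengths $c-1+e$ and $c-1+e'$.

\begin{Lemma}
\label{lemma:blocks}
Let $w,k\geq 1$. Among semistandard tableaux with entries in $[n]$:
\begin{itemize}
\item[(i)] $a_e(w)$ counts those of shape $c\times w$ with top right entry at
most $d+2-e$;
\item[(ii)] $a_e(w)$ also counts those of shape $c\times w$ with bottom left
entry at least $c+e$;
\item[(iii)] $M_{e,e'}(k)$ counts those of shape $2\times k$ with bottom left
entry at least $d+2-e$ and top right entry at most $c+e'$.
\end{itemize}
For $e=0$, the conditions in (i) and (ii) hold automatically.
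\end{Lemma}
\begin{proof}
Since $n-c=d+1$, columns of height $c$ correspond to partitions contained in
$\rho_0$. The top entry is at most $d+2-e$ exactly when the partition is
contained in $\rho_e$. So (i) follows from (\ref{eqn:chains}). Rotating by
$180^\circ$ and replacing each entry $x$ by $n+1-x$ gives (ii).

For (iii), a column $x_1<x_2$ is encoded by $(x_2-2,x_1-1)$. The conditions
$d+2-e\leq x_2\leq n$ and $x_1\leq c+e'$ say that this partition lies between
$(d-e)$ and $(c+d-1,c-1+e')$. Apply (\ref{eqn:chains}) again.
\end{proof}

Set $b_e=a_e-a_{e+1}$ for $0\leq e<d$, and $b_d=a_d$.

\begin{Proposition}
\label{prop:decomp}
As polynomials in $k$,
\begin{equation}
\label{eqn:decomp}
E_{c,d}(k)=\sum_{e=0}^{d}\sum_{e'=0}^{d} b_e(2k)\,b_{e'}(2k)\,M_{e,e'}(k).
\end{equation}
In particular, $\deg E_{c,d}\leq 2c(d+1)+2(c+d-1)$.
\end{Proposition}
\begin{proof}
Let $k\geq 1$. Fix a semistandard filling of the middle block, with bottom
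left entry $y$ and top right entry $x$. Then $y\geq 2$ and $x\leq n-1=c+d$.
There are only two conditions linking the blocks. The top right entry of the
left block must be at most $y$, and the bottom left entry of the right block
must be at least $x$.

By Lemma~\ref{lemma:blocks}(i), the number of choices for the left block is
\[a_{\max(0,\,d+2-y)}(2k)=\sum_{\substack{0\leq e\leq d\\ y\geq d+2-e}}b_e(2k).\]
By Lemma~\ref{lemma:blocks}(ii), the number of choices for the right block is
\[a_{\max(0,\,x-c)}(2k)=\sum_{\substack{0\leq e'\leq d\\ x\leq c+e'}}b_{e'}(2k).\]
Multiply these, sum over the fillings of the middle block, and use
Lemma~\ref{lemma:blocks}(iii). This proves (\ref{eqn:decomp}) for $k\geq 1$.
Both sides equal $1$ at $k=0$. The degree bound holds because
$|\rho_e|\leq c(d+1)$ and $|\theta_{e,e'}|\leq 2(c+d-1)$.
\end{proof}

\begin{Example}
In the setting of Example~\ref{exa:tableau}, $a_0(2)=50$ and $a_1(2)=40$, so
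$b_0(2)=10$ and $b_1(2)=40$. Also $M_{0,0}(1)=8$, $M_{0,1}(1)=M_{1,0}(1)=9$
and $M_{1,1}(1)=10$. Thus
\[E_{3,1}(1)=10^2\cdot 8+2\cdot 10\cdot 40\cdot 9+40^2\cdot 10=24000.\]
\end{Example}

The term $e=e'=0$ of (\ref{eqn:decomp}) will turn out to dominate. It can be
computed exactly.

\begin{Lemma}
\label{lemma:mainterm}
We have $b_0(w)=\Omega_{\rho_0}(w)$ and
\begin{equation}
\label{eqn:M00}
M_{0,0}(k)=\binom{k+c-1}{c-1}^{2}-\binom{k+c-d-1}{c-d-2}\binom{k+c+d-1}{c+d}.
\end{equation}
\end{Lemma}
\begin{proof}
For $w\geq 1$, the difference $a_0(w)-a_1(w)$ counts the chains
$\nu^1\subseteq\cdots\subseteq\nu^w\subseteq\rho_0$ with
$\nu^w\not\subseteq\rho_1$, that is, with $\nu^w=\rho_0$. Deleting $\nu^w$
shows that there are $\Omega_{\rho_0}(w)$ of them.

By Lemma~\ref{lemma:blocks}(iii), $M_{0,0}(k)$ counts semistandard tableaux of
shape $(k,k)$ whose top row uses the alphabet $[1,c]$ and whose bottom row
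uses $[d+2,n]$. Write $H_m[u,v]$ for the number of multisets of size $m$ from
$[u,v]$. The flagged Jacobi--Trudi identity \cite{Wachs} (compare
\cite[Proposition~4.5]{Alex:tworow}) gives
\[M_{0,0}(k)=H_k[1,c]\,H_k[d+2,n]-H_{k+1}[d+2,c]\,H_{k-1}[1,n].\]
These four alphabets have $c$, $c$, $c-d-1$ and $c+d+1$ letters, which yields
(\ref{eqn:M00}).
\end{proof}

\section{Increasing tableaux}
\label{sec:increasing}

An {\bf increasing tableau} is a filling that strictly increases along both
rows and columns. Let $I_\theta(q)$ be the number of increasing tableaux of
shape $\theta$ with entries in $[q]$; not every label needs to occur.
Stanley's reciprocity theorem for order polynomials \cite[Section~3.15]{EC1}
states that, for nonempty $\theta$,
\begin{equation}
\label{eqn:recip}
\Omega_\theta(-q)=(-1)^{|\theta|}I_\theta(q)\qquad (q=0,1,2,\ldots).
\end{equation}
We use this to evaluate (\ref{eqn:decomp}) at $k=-c-j$, for $j\geq 0$. The
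middle block then has very few fillings, and their number depends strongly on
$j$. The side blocks have twice as many labels available, and contribute
essentially a geometric factor.

We treat the side blocks first. Let $S(w)=I_{\rho_0}(w)$.

\begin{Lemma}
\label{lemma:side}
Let $K=2\cdot 3^{d(d+1)}$. For every integer $w\geq 2c$, we have $S(w)>0$ and:
\begin{itemize}
\item[(i)] $\displaystyle
\frac{S(w+1)}{S(w)}=\prod_{i=0}^{d}\frac{w+1-i}{w+1-i-c}$, and this ratio lies
between $1$ and $3^{d+1}$;
\item[(ii)] $|b_0(-w)|=S(w)$;
\item[(iii)] $|b_e(-w)|\leq K\,S(w)$ for $0\leq e\leq d$.
\end{itemize}
\end{Lemma}
\begin{proof}
MacMahon's formula for plane partitions in a box \cite[Section~7.21]{EC2} says
\[\Omega_{\rho_0}(w+1)=\prod_{u=1}^{c}\prod_{v=1}^{d+1}\frac{w+u+v-1}{u+v-1}.\]
Hence, by (\ref{eqn:recip}),
\[S(w)=\prod_{u=1}^{c}\prod_{v=1}^{d+1}\frac{w+2-u-v}{u+v-1},\]
which is positive for $w\geq c+d$. In $S(w+1)/S(w)$ the product over $u$
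telescopes, giving the formula in (i). For $w\geq 2c$ and $i\leq d$ we have
$w+1-i-c\geq c+1-d>c/2$. So each of the $d+1$ factors lies between $1$ and
$3$.

Part (ii) follows from Lemma~\ref{lemma:mainterm} and (\ref{eqn:recip}). It
also gives the case $e=0$ of (iii).

Now let $1\leq e\leq d$. By (\ref{eqn:recip}), $|a_e(-w)|=I_{\rho_e}(w-1)$.
Given a tableau counted by this number, fill the $e$ boxes of $\rho_0/\rho_e$
with $w,w+1,\ldots,w+e-1$, from left to right. This is an injection into the
increasing tableaux of shape $\rho_0$ with entries in $[w+e-1]$. Therefore, by
(i),
\[|a_e(-w)|\leq S(w+e-1)\leq 3^{d(d+1)}S(w).\]
Since $b_e$ is $a_e-a_{e+1}$ or $a_e$, part (iii) follows.
\end{proof}

Next we treat the middle block. Below, $\binom{m}{i}=0$ when $i<0$.

\begin{Lemma}
\label{lemma:middle}
Let $0\leq e,e'\leq d$ and $j\geq 0$. Then:
\begin{itemize}
\item[(i)] $M_{e,e'}(-k)=0$ for $1\leq k<c$;
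\item[(ii)] $\displaystyle
M_{0,0}(-c-j)=\binom{c+j-1}{j}^{2}-\binom{c+j-2}{j+d}\binom{c+j}{j-d}$;
\item[(iii)] $\displaystyle
|M_{e,e'}(-c-j)|\leq\binom{c+j-1}{j}^{2}\left(\frac{j}{c}\right)^{e+e'}$,
where $0^0=1$.
\end{itemize}
\end{Lemma}
\begin{proof}
By (\ref{eqn:recip}), $|M_{e,e'}(-k)|=I_{\theta_{e,e'}}(k-1)$ for $k\geq 1$.
An increasing tableau is determined by the sets of labels in its rows. Hence
\[|M_{e,e'}(-k)|\leq\binom{k-1}{c-1+e}\binom{k-1}{c-1+e'}.\]
This gives (i). It also gives (iii), because
\[\binom{c+j-1}{c-1+e}=\binom{c+j-1}{j}\prod_{i=0}^{e-1}\frac{j-i}{c+i}
\leq\binom{c+j-1}{j}\left(\frac jc\right)^{e}.\]
For (ii), substitute $k=-c-j$ in (\ref{eqn:M00}) and use the polynomial
identity $\binom{x}{m}=(-1)^m\binom{m-x-1}{m}$. The three binomial
coefficients of (\ref{eqn:M00}) become
\[(-1)^{c-1}\binom{c+j-1}{j},\qquad (-1)^{c-d}\binom{c+j-2}{j+d},\qquad
(-1)^{c+d}\binom{c+j}{j-d},\]
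and the signs cancel.
\end{proof}

\section{Proof of the limit theorem}
\label{sec:limit}

In this section $d$ is fixed. We abbreviate $E=E_{c,d}$, $h=h_{c,d}$ and
$N=\deg E$.

\medskip
\noindent
\emph{The top coefficients of $h$:}
For any polynomial $E$, the series $\sum_{k\geq 1}E(-k)u^k$ represents the
rational function $-F(1/u)$, where $F(t)=\sum_{k\geq 0}E(k)t^k$; see
\cite[Section~4.2]{EC1}. By Proposition~\ref{prop:decomp} and
Lemma~\ref{lemma:middle}(i), we have $E(-k)=0$ for $1\leq k<c$. So
(\ref{eqn:hstar}) gives
\begin{equation}
\label{eqn:reverse}
(-1)^N u^{N+1-c}\,h(1/u)=(1-u)^{N+1}\sum_{j\geq 0}E(-c-j)\,u^j
\qquad (0<|u|<1).
\end{equation}
By Lemma~\ref{lemma:middle}(ii) and (iii), $M_{0,0}(-c)=1$, and
$M_{e,e'}(-c)=0$ for all other pairs $(e,e')$. Thus $E(-c)=S(2c)^2\neq 0$, by
Lemma~\ref{lemma:side}(ii). It follows that $\deg h=N+1-c$, and that the left
side of (\ref{eqn:reverse}) equals $S(2c)^2\prod_\tau(1-\tau u)$, where $\tau$
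runs over the zeros of $h$. Putting $u=-z/(\kappa c^2)$, we obtain
\begin{equation}
\label{eqn:p}
p_{c,d}(z)=\left(1+\frac{z}{\kappa c^2}\right)^{N+1}
\sum_{j\geq 0}\gamma_j(c)\,(-z)^j,
\qquad
\gamma_j(c):=\frac{E(-c-j)}{S(2c)^2\,(\kappa c^2)^j},
\end{equation}
for $|z|<\kappa c^2$. By Proposition~\ref{prop:decomp}, $N=O(c)$. So the first
factor in (\ref{eqn:p}) tends to $1$ uniformly on compact sets. It remains to
treat the series.

\medskip
\noindent
\emph{Convergence of each coefficient:}
Fix $j$, and let $w=2c+2j$. By Proposition~\ref{prop:decomp},
\begin{equation}
\label{eqn:gamma}
\gamma_j(c)=\frac{S(w)^2}{\kappa^j\,S(2c)^2}
\sum_{e,e'=0}^{d}\frac{b_e(-w)\,b_{e'}(-w)}{S(w)^2}\cdot
\frac{M_{e,e'}(-c-j)}{c^{2j}}.
\end{equation}
The quotient $S(w)/S(2c)$ is a product of $2j$ of the ratios in
Lemma~\ref{lemma:side}(i). Each of these tends to $2^{d+1}$ as $c\to\infty$.
Since $\kappa=16^{d+1}$, the factor in front of the sum in (\ref{eqn:gamma})
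tends to $1$.

By Lemmas~\ref{lemma:side}(iii) and~\ref{lemma:middle}(iii), each summand with
$(e,e')\neq(0,0)$ is $O(1/c)$. By Lemma~\ref{lemma:side}(ii), the remaining
summand is $M_{0,0}(-c-j)/c^{2j}$. Lemma~\ref{lemma:middle}(ii) now shows that
\[\lim_{c\to\infty}\gamma_j(c)=\frac{1}{j!\,j!}-\frac{1}{(j+d)!\,(j-d)!}.\]
These are the coefficients in (\ref{eqn:f}).

\medskip
\noindent
\emph{A uniform bound:}
For all $j$, Lemma~\ref{lemma:side}(i) bounds the factor in front of the sum
in (\ref{eqn:gamma}) by $(81/16)^{(d+1)j}\leq 6^{(d+1)j}$. Also
\[\frac{1}{c^{j}}\binom{c+j-1}{j}=\prod_{i=1}^{j}\frac{c+i-1}{c\,i}
\leq\prod_{i=1}^{j}\left(\frac1i+\frac1c\right).\]
Given $R>0$, choose $c_0\geq 2d+1$ with $c_0^2>6^{d+1}R$. For $c\geq c_0$,
Lemmas~\ref{lemma:side}(iii) and~\ref{lemma:middle}(iii) give
\[|\gamma_j(c)|\,R^j\leq (d+1)^2K^2\,(1+j)^{2d}\,(6^{d+1}R)^j
\prod_{i=1}^{j}\left(\frac1i+\frac1{c_0}\right)^{2}.\]
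The right side does not depend on $c$. It is summable over $j$, since the
ratio of consecutive terms tends to $6^{d+1}R/c_0^2<1$. By dominated
convergence, the series in (\ref{eqn:p}) tends to $f_d(z)$ uniformly on
$|z|\leq R$. This proves Theorem~\ref{thm:limit}.\qed

\section{Proofs of the theorems on nonreal zeros}
\label{sec:zeros}

Since the convergence in Theorem~\ref{thm:limit} is locally uniform on
${\mathbb C}$, the derivatives of $p_{c,d}$ converge locally uniformly to
those of $f_d$. Both proofs below rely on this.

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:counter}:}
A real polynomial $p$ with only real zeros satisfies {\bf Laguerre's
inequality} $(p')^2-pp''\geq 0$ on ${\mathbb R}$. Indeed, away from the zeros
$\zeta$ of $p$, the left side equals $p^2\sum_\zeta(z-\zeta)^{-2}$. So it
suffices to find a real point at which $(f_7')^2-f_7f_7''<0$. The same strict
inequality then holds for $p_{c,7}$ once $c$ is large.

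Let $g=g_7=J_0+J_{14}$. The chain rule gives, at $z=x^2/4$,
\begin{equation}
\label{eqn:laguerre}
(f_7')^2-f_7f_7''=\frac{4}{x^2}\left((g')^2-gg''+\frac{gg'}{x}\right).
\end{equation}
By (B1) and (B2) of the Appendix,
\[g'=-J_1+J_{13}-\frac{14}{x}J_{14},\qquad
g''=-\frac{g'}{x}-J_0-\left(1-\frac{196}{x^2}\right)J_{14}.\]
Take $x=17$. The values listed in the Appendix show that
\[0.066<g(17)<0.067,\qquad 0.025<g'(17)<0.027,\qquad 0.091<g''(17)<0.094.\]
So the bracket in (\ref{eqn:laguerre}) is less than
\[0.027^2-0.066\cdot 0.091+\frac{0.067\cdot 0.027}{17}<-0.005.\]
Hence $p_{c,7}$, and therefore $h_{c,7}$, has a nonreal zero for all large
$c$. As $n=c+8$, this covers every sufficiently large $n$.\qed

\medskip
The proof of Theorem~\ref{thm:many} uses no numerical values. It rests on the
fact that near $x=2d$, the function $J_{2d}$ is much larger than $J_0$, while
its derivative is much smaller than that of $J_0$.

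\begin{Lemma}
\label{lemma:window}
Fix $r\geq 1$. For all sufficiently large $d$, there is a compact interval
$D\subset(0,\infty)$ such that $f_d$ has no zero in $D$, and $f_d'$ takes
nonzero values of alternating sign at $r+2$ successive points of $D$.
\end{Lemma}
\begin{proof}
Put $m=2d$ and $T=(r+2)\pi$. All estimates below are uniform for
$x\in[m,m+T]$ as $m\to\infty$. By (B2) and (B3),
\[\left|(xJ_m'(x))'\right|=\frac{x^2-m^2}{x}\,|J_m(x)|\leq 2T.\]
So $|xJ_m'(x)-mJ_m'(m)|\leq 2T^2$. Combining this with (B4), we get
\[J_m'(x)=O(m^{-2/3}),\qquad
J_m(x)=J_m(m)+O(m^{-2/3})=(C_1+o(1))\,m^{-1/3},\]
where $C_1>0$. By (B5), $J_0(x)=O(m^{-1/2})$. Hence (\ref{eqn:g}) shows that
$g_d$ has no zero in $[m,m+T]$ when $d$ is large.

On the other hand, $J_0'=-J_1$, so (B5) also gives
\[\sqrt{\pi m/2}\;g_d'(x)=-\sin(x-\pi/4)+O(m^{-1/6}).\]
The interval $[m,m+T]$ contains at least $r+2$ successive points at which
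$\sin(x-\pi/4)=\pm 1$. For large $d$, the sign of $g_d'$ alternates at these
points. Since $g_d'(x)=(x/2)f_d'(x^2/4)$, we may take $D$ to be the image of
$[m,m+T]$ under $x\mapsto x^2/4$.
\end{proof}

\begin{Lemma}
\label{lemma:rolle}
Let $p$ be a nonconstant real polynomial with no zero in an interval $D$. If
$p'$ has at least $s$ zeros in $D$, then $p$ has at least $s-1$ nonreal zeros.
\end{Lemma}
\begin{proof}
Suppose $p$ has $\ell$ real zeros. A zero of $p$ of multiplicity $i$ is a zero
of $p'$ of multiplicity $i-1$. By Rolle's theorem, we can also choose one zero
of $p'$ between each two consecutive distinct real zeros of $p$. Together
these account for at least $\ell-1$ zeros of $p'$, and at most one of them
lies in $D$. Thus $\deg p-1\geq(\ell-2)+s$, that is, $\deg p-\ell\geq s-1$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:many}:}
Take $d$ and $D$ as in Lemma~\ref{lemma:window}. By Theorem~\ref{thm:limit},
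for all large $c$ the polynomial $p_{c,d}$ has no zero in $D$, and $p_{c,d}'$
alternates in sign at the same $r+2$ points as $f_d'$. So $p_{c,d}'$ has at
least $r+1$ zeros in $D$. By Lemma~\ref{lemma:rolle}, $p_{c,d}$ has at least
$r$ nonreal zeros, and hence so does $h_{c,d}$.\qed

\section{Concluding remarks}
\label{sec:remarks}

\subsection{Small counterexamples}
Our argument produces counterexamples for all large $c$, but we have not
computed the first $c$ for which $h_{c,7}$ has a nonreal zero. Nor do we know
whether five columns are necessary. The side blocks were given width two so
that they are evaluated at $w=2c+2j$, where the ratios in
Lemma~\ref{lemma:side}(i) stay bounded. This step fails for width one.

\begin{Problem}
What are the smallest number of columns, and the smallest number of variables,
for which Conjecture~\ref{conj:main} fails?
\end{Problem}

\subsection{Straight shapes and key polynomials}
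Two neighboring conjectures from \cite{Alex:catalog} are also discussed in
\cite{Alex:tworow}. They assert real-rootedness for the order polytopes of
straight shapes, and for stretched key polynomials. Our results do not decide
either of them. The shape $\theta_{0,0}$ is a two-row rectangle with boxes
removed from two opposite corners, one corner for each side block. Removing
boxes from only one corner would leave a straight shape, up to rotation, so
both side blocks are needed to obtain the limit (\ref{eqn:g}).

\section*{Appendix: Bessel functions}

For an integer $m\geq 0$, the {\bf Bessel function} of order $m$ is
\[J_m(x)=\sum_{i\geq 0}\frac{(-1)^i\,(x/2)^{2i+m}}{i!\,(i+m)!}.\]
Setting $m=2d$ and $j=i+d$ gives (\ref{eqn:g}). We use the following standard
facts; see \cite[Chapter~9]{AS} and \cite{Watson}.
\begin{itemize}
\item[(B1)] $J_0'=-J_1$. For $m\geq 1$, we have $J_m'=J_{m-1}-(m/x)J_m$ and
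$J_{m+1}=(2m/x)J_m-J_{m-1}$.
\item[(B2)] $x(xJ_m')'+(x^2-m^2)J_m=0$.
\item[(B3)] $|J_m(x)|\leq 1$ for real $x$.
\item[(B4)] There are constants $C_1,C_2>0$ such that
$J_m(m)\sim C_1m^{-1/3}$ and $J_m'(m)\sim C_2m^{-2/3}$ as $m\to\infty$.
\item[(B5)] As $x\to+\infty$,
\begin{align*}
J_0(x)&=\sqrt{2/(\pi x)}\,\cos(x-\pi/4)+O(x^{-3/2}),\\
J_1(x)&=\sqrt{2/(\pi x)}\,\sin(x-\pi/4)+O(x^{-3/2}).
\end{align*}
\end{itemize}

The proof of Theorem~\ref{thm:counter} also needs the tabulated values
\cite[Table~9.1]{AS}
\[J_0(17)\approx-0.16985425,\qquad J_1(17)\approx-0.09766849.\]
From these, the recurrence in (B1) produces the following values, rounded to
five decimal places.

\begin{table}[h]
\begin{center}
\begin{tabular}{|r|r||r|r||r|r|}
\hline
$m$ & $J_m(17)$ & $m$ & $J_m(17)$ & $m$ & $J_m(17)$\\ \hline
$0$ & $-0.16985$ & $5$ & $-0.18704$ & $10$ & $-0.19911$\\ \hline
$1$ & $-0.09767$ & $6$ & $0.00072$ & $11$ & $-0.19140$\\ \hline
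$2$ & $0.15836$ & $7$ & $0.18755$ & $12$ & $-0.04857$\\ \hline
$3$ & $0.13493$ & $8$ & $0.15374$ & $13$ & $0.12282$\\ \hline
$4$ & $-0.11074$ & $9$ & $-0.04286$ & $14$ & $0.23642$\\ \hline
\end{tabular}
\end{center}
\caption{Bessel functions at $x=17$.}
\end{table}

\end{document}
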